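\documentclass[11pt,a4paper,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\mc}{mc}
\DeclareMathOperator{\crs}{cr}
\DeclareMathOperator{\capa}{cap}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The unavoidable monochromatic giant in sparse random graphs with applications to crossing numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the size of the largest monochromatic component in an optimal coloring of the edges of $G(n,c/n)$ with $r\geq 2$ colors. This size is known to become linear in $n$ when $c$ passes the $r$-orientability threshold $\psi_r$. We prove that at $c=\psi_r+\eps$ it equals $\exp(-\Theta(1/\eps))n$, so the phase transition has infinite order. We also prove that it equals $r^{-a/(a-1)+o(1)}n$ when $c=2ar$, with $a>1$ fixed and $r$ large. The main step is a deterministic construction that absorbs the surplus edges of a locally sparse graph into many small, mutually non-adjacent subgraphs. As an application, we locate the threshold for the $r$-planar crossing number of $G(n,c/n)$ and determine its behavior in the same two regimes.

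\medskip
\noindent\emph{Keywords and phrases:} sparse random graphs, giant component, edge colorings, orientability, infinite-order phase transition, biplanar crossing number.

\noindent MSC 2020: 05C80, 05C55, 05C10.
\end{abstract}

\section{Introduction}\label{s:intro}

A random graph acquires a giant component as soon as its average degree exceeds one. If the edges may be distributed among several layers, the giant can be postponed, but not indefinitely. This paper measures how large it must be once it can no longer be avoided.

For a graph $G$, let $\mc_r(G)$ be the largest integer $s$ such that every coloring of the edges of $G$ with $r$ colors has a monochromatic connected subgraph on at least $s$ vertices. Call $G$ \emph{$r$-orientable} if it has an orientation with all out-degrees at most $r$. Cain, Sanders and Wormald~\cite{csw} and Fernholz and Ramachandran~\cite{fr} proved that, for each $r\geq2$, there is a constant $\psi_r$ such that $G(n,c/n)$ is with high probability (w.h.p.) $r$-orientable if $c<\psi_r$, and w.h.p.\ not $r$-orientable if $c>\psi_r$. One has $3<\psi_r\leq 2r$, and $\psi_2\approx3.588$.

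Bohman, Frieze, Krivelevich, Loh and Sudakov~\cite{bfkls} and Sp\"ohel, Steger and Thomas~\cite{sst} showed that the same constant governs monochromatic giants. W.h.p.,
\begin{equation}\label{eq:known}
\mc_r\big(G(n,c/n)\big)=o(n)\ \text{ if } c<\psi_r,
\qquad
\mc_r\big(G(n,c/n)\big)=\Theta(n)\ \text{ if } c>\psi_r.
\end{equation}
This locates the phase transition, but leaves open its nature and the size of the giant above it. For one color, the giant at $c=1+\eps$ has about $2\eps n$ vertices. For $r\geq2$, on the other hand, the obstruction to orientability appears discontinuously: it occupies a fraction of the vertices that stays bounded away from zero as $c\downarrow\psi_r$. One might therefore expect either a power law or a jump. We show that neither occurs.

\bigskip
\noindent\textbf{Main results.} Our first theorem describes the transition.

\begin{theorem}\label{t:critical}
For every $r\geq2$ there are $C,\eps_0>0$ such that, for each fixed $\eps\in(0,\eps_0)$, w.h.p.
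\[
e^{-C/\eps}\,n\ \leq\ \mc_r\Big(G\big(n,\tfrac{\psi_r+\eps}{n}\big)\Big)\ \leq\ e^{-1/(C\eps)}\,n.
\]
\end{theorem}

The density of the unavoidable giant thus vanishes faster than every power of $\eps$. Our second theorem gives the exact exponent when there are many colors and the average degree is proportional to their number.

\begin{theorem}\label{t:many}
Fix $a>1$ and $\eta>0$. For every sufficiently large fixed $r$, w.h.p.
\[
r^{-\frac{a}{a-1}-\eta}\,n\ \leq\ \mc_r\Big(G\big(n,\tfrac{2ar}{n}\big)\Big)\ \leq\ r^{-\frac{a}{a-1}+\eta}\,n.
\]
\end{theorem}

The exponent $a/(a-1)$ blows up as $a\downarrow1$, in agreement with Theorem~\ref{t:critical}. As $a\to\infty$ it tends to $1$, which is the exponent for complete graphs.

The same colorings control a topological parameter. The \emph{$r$-planar crossing number} $\crs_r(G)$ is the minimum of $\crs(G_1)+\dots+\crs(G_r)$ over all partitions of the edges of $G$ into graphs $G_1,\dots,G_r$, where $\crs$ is the usual crossing number.

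\begin{theorem}\label{t:crossing}
Let $r\geq2$ and $G=G(n,c/n)$, with $c$ fixed. The following hold w.h.p.
\begin{enumerate}[(i)]
\item $\crs_r(G)=0$ if $c<\psi_r$, and $\crs_r(G)=\Theta(n^2)$ if $c>\psi_r$.
\item If $c=\psi_r+\eps$ and $0<\eps<\eps_0(r)$, then $e^{-C/\eps}n^2\leq\crs_r(G)\leq e^{-1/(C\eps)}n^2$, where $C=C(r)$.
\item If $c=2ar$, with $a>1$, $\eta>0$ and $r\geq r_0(a,\eta)$, then
\[
r^{-\frac1{a-1}-\eta}\,n^2\leq\crs_r(G)\leq r^{-\frac1{a-1}+\eta}\,n^2 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
We do not determine the constant in the exponent of Theorem~\ref{t:critical}, nor do we prove that $\mc_r(G(n,c/n))/n$ converges.
\end{remark}

\subsection{Proof overview}

\noindent\textbf{Lower bounds.} Above the threshold, some color class has a component with $1+\Omega(\eps)$ edges per vertex. A first moment estimate shows that such a subgraph of a random graph has at least $e^{-O(1/\eps)}n$ vertices. This is the easy direction, and the same reasoning works for many colors.

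\bigskip
\noindent\textbf{Close to the threshold.} An orientation with out-degrees at most $r$ splits a graph into $r$ graphs whose components have at most one cycle. Such components turn out to be harmless. At $c=\psi_r+\eps$ there are $O(\eps n)$ surplus edges, and we must spread the cycles they create over exponentially many components.

We build these components one at a time, and call them \emph{cells}. Inside a cell, every vertex of full out-degree keeps one of its out-edges, and some $\rho n$ overloaded vertices keep two. Since $r\geq2$, directed neighborhoods grow exponentially. Directed paths of length $O(\log(1/\rho))$ therefore suffice to close up a cell, and all cells together occupy $O(\eps\log(1/\rho))n$ vertices. We can afford a small constant fraction of the vertices, which permits $\rho=e^{-\Omega(1/\eps)}$.

Two points need care. The old cells must not obstruct the new ones, which we ensure by surrounding them with a buffer. Also, the trees that eventually hang from the cells must not accumulate on a few of them.

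\bigskip
\noindent\textbf{Many colors.} In each color we mark a sparse random set of vertices with one of $K$ labels. We then cover almost all edges by copies of a fixed tree whose leaves carry equal labels in the color of the copy. A hypergraph matching theorem provides the cover whenever $K$ is smaller than $r^{a/(a-1)}$ by a power of $r$. Copies with different labels do not touch, so each component has $O(n/K)$ edges.

\subsection{Related works}

Gy\'arf\'as~\cite{gy} proved that $\mc_r(K_n)\geq n/(r-1)$, which is sharp for infinitely many $r$. Bal and DeBiasio~\cite{bd} and Dudek and Pra\l at~\cite{dp} extended this bound asymptotically to random graphs whose average degree tends to infinity. Finer estimates for three colors are in~\cite{ly}. For bounded average degree, the closest results are those of~\cite{bfkls,sst} recalled in~\eqref{eq:known}. Our lower bounds quantify the local sparsity argument behind them, using an estimate of Krivelevich~\cite{kr}. The upper bounds are the main new contribution.

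Transitions of infinite order are known in growing networks, where they come from inhomogeneity; see Bollob\'as, Janson and Riordan~\cite{bjr}. Here the graph is homogeneous, and the singularity is produced by optimization.

The exponent $a/(a-1)$ also governs the size of a single small subgraph of average degree $2a$, as conjectured by Feige and Wagner and proved by Janzer, Methuku and Nagy~\cite{jmn}. Theorem~\ref{t:many} requires an almost complete decomposition into such subgraphs. For this we use the balanced trees of Bukh and Conlon~\cite{bc} and a theorem of Kahn~\cite{ka}. In Section~\ref{s:critical}, the buffer is a version of Hrushovski's self-sufficient closure~\cite{hr}, and the balancing step adapts the layered induction of Azar, Broder, Karlin and Upfal~\cite{abku}.

Spencer~\cite{sp} proved that $\crs_2(G(n,c/n))$ is quadratic for sufficiently large $c$. Asplund, Do, Hamm, Sz\'ekely, Taylor and Wang~\cite{as} extended this to every $r$, and to random regular graphs, for degrees exponentially large in $r$. Theorem~\ref{t:crossing}(i) gives the exact threshold. That part can also be extracted from the expanders found in~\cite{kr}, whereas the upper bounds in (ii) and (iii) rest on the new colorings.

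\section{Notation}\label{s:notation}

\subsection{Graphs and orientations}

For a graph $G=(V,E)$ and disjoint sets $S,A\subset V$, we write $e(S)$ for the number of edges inside $S$, $e(S,A)$ for the number of edges between $S$ and $A$, and $N(S)$ for the set of neighbors of $S$. Degrees are denoted by $d(v)$ and out-degrees by $d^+(v)$. Logarithms are natural, and $t_+=\max(t,0)$.

By Hakimi's theorem~\cite{ha}, $G$ is $r$-orientable if and only if $e(S)\leq r|S|$ for all $S\subset V$. A \emph{pseudoforest} is a graph in which each component has at most one cycle. Every $1$-orientable graph is a pseudoforest. Giving distinct colors to the out-edges of each vertex therefore splits an $r$-orientable graph into $r$ pseudoforests.

\subsection{Sparse random graphs}

All parameters other than $n$ are fixed before $n\to\infty$. For $c\geq1$, the graph $G(n,c/n)$ w.h.p.\ satisfies
\begin{equation}\label{eq:degrees}
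|E|=(c/2+o(1))n,\qquad \sum_v d(v)^2\leq4c^2n,\qquad \max_v d(v)\leq\log n .
\end{equation}
Say that an $n$-vertex graph is \emph{$(x,b)$-sparse} if $e(S)\leq b|S|$ whenever $|S|\leq xn$.

\begin{lemma}[\cite{kr}, Proposition 1]\label{l:sparse}
If $c>b>1$, then $G(n,c/n)$ is w.h.p.\ $(x(c,b),b)$-sparse, where
\[
x(c,b)=\Big(\frac{b}{5c}\Big)^{b/(b-1)}.
\]
\end{lemma}

\section{Proof preparation}\label{s:prep}

We now state the two constructions and deduce Theorems~\ref{t:critical} and~\ref{t:many} from them.

\subsection{Tame colorings}

\begin{definition}
An edge coloring is \emph{$s$-tame} if each monochromatic component with more than one cycle has at most $s$ edges.
\end{definition}

Such a component also has at most $s$ vertices. The other components can be broken by deleting a few edges at random; compare~\cite{bfkls}.

\begin{lemma}\label{l:thinning}
Let $1\leq c<c^+$ and $s>0$. If $G(n,c^+/n)$ w.h.p.\ has an $sn$-tame $r$-coloring, then w.h.p.\ $\mc_r(G(n,c/n))\leq sn$.
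\end{lemma}

\begin{proof}
Fix such a coloring of $G(n,c^+/n)$. Then keep each edge independently with probability $c/c^+$, which produces $G(n,c/n)$. In each color, the components with at most one cycle form a pseudoforest $F$, and two vertices are joined by at most two paths of $F$.

Let $\ell=\lfloor\sqrt{\log n}\rfloor$. By~\eqref{eq:degrees}, at most $n(\log n)^{\ell+1}=o(n^2)$ pairs of vertices are within distance $\ell$. Any other pair remains connected in $F$ with probability at most $2(c/c^+)^\ell=o(1)$. The expected number of connected pairs is thus $o(n^2)$. By Markov's inequality, w.h.p.\ no remaining component of $F$ has more than $sn$ vertices.
\end{proof}

The first construction is deterministic and is given in Section~\ref{s:critical}.

\begin{proposition}\label{p:critical}
Given $r\geq2$, $\delta\in(0,1)$ and $D\geq1$, there are $\kappa,\eps_1>0$ with the following property. Let $0<\eps<\eps_1$, let $n$ be sufficiently large, and let $G$ be a graph on $n$ vertices such that
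\begin{enumerate}[(a)]
\item $G$ is $(\delta,5/4)$-sparse;
\item $\sum_v d(v)^2\leq Dn$;
\item $G$ can be made $r$-orientable by deleting at most $\eps n$ edges.
\end{enumerate}
Then $G$ has an $e^{-\kappa/\eps}n$-tame $r$-coloring.
\end{proposition}

The second is given in Section~\ref{s:many}.

\begin{proposition}\label{p:many}
Let $b>1$ be rational, $0<\lambda<b/(b-1)$ and $\zeta>0$. For every sufficiently large $k$, the graph $G(n,2bk/n)$ w.h.p.\ has a $k^{-\lambda}n$-tame coloring with at most $(1+\zeta)k$ colors.
\end{proposition}

\subsection{Proof of Theorems~\ref{t:critical} and~\ref{t:many}}\label{s:deduction}

Both lower bounds use the following observation. If $G$ is $(x,b)$-sparse and $e(S)>br|S|$ for some set $S$, then
\begin{equation}\label{eq:lower}
\mc_r(G)>xn.
\end{equation}
Indeed, some color has more than $b|S|$ edges inside $S$. One of the components it induces on $S$ has more than $b$ edges per vertex, and hence more than $xn$ vertices.

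\begin{proof}[Proof of Theorem~\ref{t:critical}]
Assume $\eps\leq1/2$, and put $c_0=2r+1$ and $\delta=x(c_0,5/4)$. All random graphs in this proof have average degree parameter at most $c_0$, so they are w.h.p.\ $(\delta,5/4)$-sparse.

The graph $G(n,(\psi_r+2\eps)/n)$ can be obtained by adding edges to $G(n,(\psi_r-\eps)/n)$. W.h.p.\ the latter is $r$-orientable and at most $2\eps n$ edges are added. Proposition~\ref{p:critical}, with $D=4c_0^2$, shows that for small $\eps$
\begin{equation}\label{eq:tame1}
G\big(n,\tfrac{\psi_r+2\eps}{n}\big)\text{ w.h.p.\ has an $e^{-\kappa/(2\eps)}n$-tame $r$-coloring.}
\end{equation}
The upper bound follows from Lemma~\ref{l:thinning}.

For the lower bound, first expose $G(n,(\psi_r+\eps/2)/n)$. W.h.p.\ it has a set $S$ with $e(S)>r|S|$, and sparsity forces $|S|>\delta n$. To reach $G(n,(\psi_r+\eps)/n)$, add each missing edge independently, with a probability that is at least $\eps/(2n)$. The number of new edges inside $S$ is binomial with mean at least $(1-o(1))\eps|S|^2/(4n)$, so w.h.p.\ it exceeds $\eps\delta|S|/5$. With $b=1+\eps\delta/(10r)$, we obtain
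\begin{equation}\label{eq:dense1}
e(S)-br|S|\geq\frac{\eps\delta^2n}{10},
\qquad
x(\psi_r+\eps,b)\geq\exp\Big(-\frac{20r\log(5c_0)}{\delta\eps}\Big).
\end{equation}
Now apply Lemma~\ref{l:sparse} and~\eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:many}]
Assume $\eta<1$ and let $\lambda=a/(a-1)-\eta/2$. Choose a rational $b>a$ with $b/(b-1)>\lambda$, and then $\zeta>0$ with $b/(1+\zeta)>a$. Put $k=\lfloor r/(1+\zeta)\rfloor$. For large $r$ we have $2bk>2ar$, and Proposition~\ref{p:many} shows that
\begin{equation}\label{eq:tame2}
G\big(n,\tfrac{2bk}{n}\big)\text{ w.h.p.\ has a $k^{-\lambda}n$-tame $r$-coloring.}
\end{equation}
Since $k$ is of order $r$, Lemma~\ref{l:thinning} gives the upper bound.

For the lower bound, choose $b'\in(1,a)$ with $b'/(b'-1)<a/(a-1)+\eta$. In $G(n,2ar/n)$, w.h.p.
\begin{equation}\label{eq:dense2}
e(V)-b'rn\geq\frac{(a-b')rn}{2},
\qquad
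x(2ar,b')=\Big(\frac{b'}{10ar}\Big)^{b'/(b'-1)}.
\end{equation}
Lemma~\ref{l:sparse} and~\eqref{eq:lower}, with $S=V$, finish the proof.
\end{proof}

\section{Colorings close to the threshold}\label{s:critical}

This section proves Proposition~\ref{p:critical}. Set
\[
\beta=\frac{\delta^2}{2304D},\qquad
\rho=\exp\Big(-\frac{\beta}{256\eps}\Big),\qquad
m=\lceil\rho^{-2}\rceil,\qquad
\ell=\lceil\log_{4/3}m\rceil .
\]
We take $\eps$ small enough that
\begin{equation}\label{eq:parameters}
\rho\leq\eps\leq\delta/4,\qquad \ell\leq8\log(1/\rho),\qquad 16\rho\ell\leq\sqrt\rho,
\end{equation}
and $n$ large enough that $\rho n\geq1$ and $m\leq\delta n/2$. Note that $32\eps\ell\leq\beta$.

For $B\subset V$, let $G_B$ be the graph obtained by deleting all edges inside $B$. Define $\capa_B(v)=r-1$ for $v\in B$ and $\capa_B(v)=r$ otherwise. The \emph{overload} of an orientation of $G_B$ is
\[
\sum_{v\in V}\big(d^+(v)-\capa_B(v)\big)_+ .
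\]
A vertex with a positive term in this sum is \emph{overloaded}. By assumption (c), the graph $G_\emptyset$ has an orientation with overload at most $\eps n$.

\subsection{Building one cell}

\begin{lemma}\label{l:cell}
Suppose that $|B|\leq\beta n$ and that $G_B$ has an orientation with overload at most $t\leq\eps n$. Then there is a set $W\subset V\setminus(B\cup N(B))$, with $|W|\leq16\rho\ell n$, such that $G_{B\cup W}$ has an orientation with overload at most $(t-\rho n)_+$.
\end{lemma}

\begin{proof}
We proceed in four steps.

\medskip
\noindent\textit{First step: the buffer.} Let $B^+=B\cup N(B)$. By (b) and the Cauchy--Schwarz inequality, $|B^+|\leq2\sqrt{D\beta}\,n=\delta n/24$. Among the sets of size at most $\delta n$ that contain $B^+$, choose $A$ maximizing $e(A)-\frac32|A|$. By (a),
\[
-\tfrac14|A|\ \geq\ e(A)-\tfrac32|A|\ \geq\ -\tfrac32|B^+|,
\]
so $|A|\leq\delta n/4$. Put $U=V\setminus A$. Comparing $A$ with $A\cup S$ gives
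\begin{equation}\label{eq:buffer}
e(S)+e(S,A)\leq\tfrac32|S|\qquad\text{for all } S\subset U\text{ with }|S|\leq\delta n/2 .
\end{equation}
In particular, each vertex of $U$ has at most one neighbor in $A$.

\medskip
\noindent\textit{Second step: moving the overload out of the buffer.} Define $g(v)=\capa_B(v)$ on $A$ and $g(v)=r+1$ on $U$. Among the orientations of $G_B$ with overload at most $t$, choose one minimizing $\sum_v(d^+(v)-g(v))_+$. We claim that this sum is zero.

Otherwise, take $v$ with $d^+(v)>g(v)$, and let $Q$ be the set of vertices reachable from $v$ by directed paths. If some $u\in Q$ had $d^+(u)<g(u)$, reversing a path from $v$ to $u$ would decrease the sum without increasing the overload. Hence $d^+(u)\geq g(u)$ on $Q$. Every vertex of $Q\cap U$ is then overloaded, so $|Q|\leq|A|+t\leq\delta n$.

Write $q_1=|Q\cap B|$ and $q_2=|Q\setminus B|$, and let $\iota$ be the indicator of $v\in B$. At least $q_1+\iota$ edges have their tail in $Q\cap B$. Let $y\geq2q_2$ be the number of edges with their tail in $Q\setminus B$. Since $G_B$ has no edges inside $B$, each vertex of $Q\cap B$ other than $v$ is the head of one of these $y$ edges. Thus $y\geq q_1-\iota$. All the edges just counted lie inside $Q$, so
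\[
e(Q)\ \geq\ q_1+\iota+y\ \geq\ q_1+\iota+\tfrac23(2q_2)+\tfrac13(q_1-\iota)\ \geq\ \tfrac43|Q| .
\]
This contradicts (a) and proves the claim. Consequently, every overloaded vertex lies in $U$ and has out-degree exactly $r+1$.

\medskip
\noindent\textit{Third step: short directed paths.} Call $u\in U$ \emph{light} if $d^+(u)<r$. Let $R_j(u)$ be the set of vertices reachable from $u$ by a directed path in $U$ of length at most $j$. Suppose that $R_j(u)$ has no light vertex and that $|R_{j+1}(u)|\leq\delta n/2$. Counting the out-edges of $R_j(u)$ and using~\eqref{eq:buffer}, we get
\[
2|R_j(u)|\ \leq\ e\big(R_{j+1}(u)\big)+e\big(R_{j+1}(u),A\big)\ \leq\ \tfrac32|R_{j+1}(u)| .
\]
It follows that $R_\ell(u)$ either contains a light vertex or has at least $m$ vertices.

Select each vertex of $U$ independently with probability $\rho$. A given set of at least $m$ vertices is missed with probability at most $e^{-\rho m}\leq\rho$. Add to the selection every $u$ for which $R_\ell(u)$ has at least $m$ vertices and was missed. The resulting set has expected size at most $2\rho n$. We may therefore fix $X\subset U$, with $|X|\leq2\rho n$, such that each $u\in U$ is the start of a directed path $P(u)$ in $U$, of length at most $\ell$, that ends in $X$ or at a light vertex.

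\medskip
\noindent\textit{Fourth step: the cell.} Let $T$ consist of $\lceil\rho n\rceil$ overloaded vertices, or of all of them if there are fewer. Choose one out-neighbor in $U$ for each non-light vertex of $X$, and two out-neighbors in $U$ for each vertex of $T$. This is possible because these vertices have out-degree at least $2$ and $3$, respectively, and at most one neighbor in $A$.

Let $W$ be the union of $X$, $T$ and the vertex sets of the paths $P(u)$ over all chosen out-neighbors $u$. Then $W\subset U$ and
\[
|W|\leq2\rho n(\ell+2)+2\rho n(2\ell+3)\leq16\rho\ell n .
\]
Every non-light vertex of $W$ has an out-neighbor in $W$, and every vertex of $T$ has two.

There are no edges between $W$ and $B$, so $G_{B\cup W}$ is obtained from $G_B$ by deleting the edges inside $W$. Keep the orientation of the remaining edges. Each vertex of $W$ loses one unit of capacity. Light vertices remain within capacity, the other vertices of $W$ lose at least one out-edge, and those of $T$ lose at least two. The overload therefore drops by at least $|T|$.
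\end{proof}

Starting from $B=\emptyset$, apply Lemma~\ref{l:cell} repeatedly, replacing $B$ by $B\cup W$ each time. The overload vanishes after at most $\eps/\rho+1\leq2\eps/\rho$ rounds. Throughout the process $|B|\leq32\eps\ell n\leq\beta n$, so the lemma always applies. We end with the following objects:
\begin{itemize}
\item a set $B$, with $|B|\leq\beta n$, partitioned into cells of size at most $s_0=\lfloor\sqrt\rho\,n\rfloor$, with no edges of $G$ between different cells;
\item an orientation of $G_B$ with out-degrees at most $r-1$ on $B$ and at most $r$ elsewhere.
\end{itemize}

\subsection{Balancing the attached trees}

The edges inside the cells will receive color $1$. Each vertex of out-degree $r$ will also give color $1$ to one of its out-edges, which may attach it to a cell. We let this happen only when it is forced.

Start with $Z=B$, partitioned into \emph{clusters}, which initially are the cells. As long as some $v\notin Z$ has out-degree $r$ and all its out-neighbors in $Z$, add $v$ to $Z$ as follows. Among the clusters containing an out-neighbor of $v$, choose one that is currently smallest. Put $v$ in this cluster, and mark one out-edge of $v$ that points into it.

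\begin{lemma}\label{l:balance}
At the end of this process, every cluster spans at most $2\rho^{1/16}n$ edges of $G$.
\end{lemma}

\begin{proof}
We may assume $B\neq\emptyset$. If $Z$ ever reached size $3|B|\leq\delta n$, the added vertices would contribute at least $4|B|>\frac54|Z|$ edges inside $Z$, contradicting (a). So (a) applies to every subset of the final set $Z$.

Put $s_j=10^js_0$, and let $Z_j$ be the union of the clusters whose final size is at least $s_j$. In a cluster contained in $Z_{j+1}$, at least nine tenths of the vertices joined when the cluster already had $s_j$ or more vertices. Such a vertex chose a smallest available cluster, so all its out-neighbors lie in $Z_j$. Therefore
\[
\tfrac95|Z_{j+1}|\leq e(Z_j)\leq\tfrac54|Z_j|,
\]
and so $|Z_j|\leq(25/36)^jn\leq10^{-j/7}n$.

If a cluster has size $s$ with $s_j\leq s<s_{j+1}$, then $s\leq|Z_j|$, and hence
\[
s^8\leq10^{-j}n^7\cdot10^{j+1}s_0\leq10\sqrt\rho\,n^8 .
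\]
The same bound holds if $s<s_0$. By (a), the cluster spans at most $\frac54\,10^{1/8}\rho^{1/16}n\leq2\rho^{1/16}n$ edges.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:critical}]
Give color $1$ to the edges inside $B$ and to the marked edges. Each vertex outside $Z$ with out-degree $r$ has an out-neighbor outside $Z$; give color $1$ to one such out-edge. Every vertex now has at most $r-1$ uncolored out-edges, and we give them distinct colors from $\{2,\dots,r\}$.

Each of the colors $2,\dots,r$ forms a pseudoforest. An edge of color $1$ either lies inside a cluster or has both ends outside $Z$, and the edges of the second kind form a pseudoforest. By Lemma~\ref{l:balance}, the coloring is $2\rho^{1/16}n$-tame. For small $\eps$ we have $2\rho^{1/16}\leq\rho^{1/17}$, which proves the proposition with $\kappa=\beta/(17\cdot256)$.
\end{proof}

\section{Colorings with many colors}\label{s:many}

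This section proves Proposition~\ref{p:many}. Write $b=p/q$ with positive integers $p$ and $q$. Fix $\lambda<\lambda'<b/(b-1)$, and put
\[
c=2bk,\qquad K=\lfloor k^{\lambda'}\rfloor,\qquad\theta=1/\log k,\qquad G=G(n,c/n).
\]
We write $o_k(1)$ for a quantity that does not depend on $n$ and tends to zero as $k\to\infty$.

\subsection{Marked trees}

Let $\mathsf T$ be the following tree. Its \emph{spine} is a path $v_1,\dots,v_q$. Attach $\lceil j(b-1)\rceil-\lceil(j-1)(b-1)\rceil$ pendant vertices to $v_j$, and one more to $v_q$. We call these pendant vertices \emph{feet}. There are $f=p-q+1$ feet and $p$ edges.

Any $s$ consecutive spine vertices carry at most $(b-1)s+1$ feet. A subtree with $e\geq1$ edges, $s$ spine vertices and $h$ feet has $e=s+h-1$, and therefore $(h-1)_+\leq e(b-1)/b$. With $\sigma=1-\lambda'(b-1)/b>0$, this gives
\begin{equation}\label{eq:balanced}
K^{(h-1)_+}c^{-e}\leq k^{-\sigma}.
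\end{equation}

Independently for each vertex $v$ and each color $i\in\{1,\dots,k\}$, declare $v$ to be \emph{$i$-free} with probability $1-\theta$. Otherwise $v$ is an \emph{$i$-seed}, and it receives a uniform label in $\{1,\dots,K\}$ for that color.

A \emph{block of type $(i,j)$} is an embedding of $\mathsf T$ into $G$, together with the color $i$, such that the spine vertices are $i$-free and the feet are $i$-seeds with label $j$. The \emph{elements} are the edges of $G$ and the pairs $(v,i)$ such that $v$ is $i$-free. A block of color $i$ \emph{contains} $p+q$ elements, namely its edges and the pairs $(v,i)$ for $v$ on its spine. Give every block the weight
\[
w=\frac1{q\Lambda},\qquad\text{where }\Lambda=c^p(1-\theta)^q\theta^fK^{1-f}.
\]
By Lemma~\ref{l:counts}, w.h.p.\ the blocks of each type have total weight $(1+o(1))n/(qK)$. All blocks together then have weight $(1+o(1))kn/q$.

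For distinct elements $x$ and $y$, let $L(x)$ be the total weight of the blocks containing $x$, and let $L(x,y)$ be the total weight of those containing both.

\begin{lemma}\label{l:loads}
W.h.p.,
\[
\sum_x(L(x)-1)^2\leq o_k(1)\,kn
\qquad\text{and}\qquad
\sum_{x\neq y}L(x,y)^2\leq o_k(1)\,kn .
\]
\end{lemma}

\begin{proof}
Consider ordered pairs of blocks, possibly equal, that share an element. Give each pair weight $w^2$. By Lemma~\ref{l:counts}, the pairs whose union contains a cycle have total weight $o(n)$. In every other pair, the two copies of $\mathsf T$ are glued along a common subtree, say with $e$ edges. The number of gluing patterns depends only on $\mathsf T$. We compute the weight of each pattern with Lemma~\ref{l:counts}, omitting terms that are $o(n)$.

If the two colors differ, the shared elements are the $e\geq1$ common edges. The labels in the two colors are independent, so the pattern has weight
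\[
w^2\,k(k-1)\Lambda^2c^{-e}n=\frac{k(k-1)}{q^2c^e}\,n .
\]
There are $2p^2$ patterns with $e=1$, and together they have weight $b(k-1)n$. The patterns with $e\geq2$ have total weight $o_k(1)\,kn$.

If the two colors agree, the gluing must match spine vertices with spine vertices and feet with feet. Suppose that the common subtree has $s\geq1$ spine vertices and $h$ feet. When $h\geq1$, all $2f-h$ feet must have the same label. The weight of the pattern is thus
\[
\frac{kn}{q^2}\,(1-\theta)^{-s}\,\theta^{-h}K^{(h-1)_+}c^{-e}.
\]
There are $q^2$ patterns with $e=0$. They share exactly one element and together have weight $kn/(1-\theta)$. By~\eqref{eq:balanced}, the patterns with $e\geq1$ have total weight $o_k(1)\,kn$.

In summary, the pairs sharing at least two elements have weight $o_k(1)\,kn$. As a block has only $p+q$ elements, this proves the second assertion. It also gives
\[
\sum_xL(x)^2=(b+1+o_k(1))kn+o(n).
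\]
Finally, $\sum_xL(x)=(b+1)kn+o(n)$, and there are $(b+1-\theta)kn+o(n)$ elements. Expanding the square proves the first assertion.
\end{proof}

\subsection{From weights to a coloring}

\begin{proof}[Proof of Proposition~\ref{p:many}]
Fix $\gamma\in(0,1/100)$ with $21b\sqrt\gamma\leq\zeta$. Let $\xi$ be given by Theorem~\ref{t:kahn} for this $\gamma$ and edges of size $p+q+1$.

Discard every block that contains an element with $L(x)>1+\gamma$ or a pair with $L(x,y)>\xi$. The discarded weight is at most
\[
\frac{1+\gamma}{\gamma^2}\sum_x(L(x)-1)^2+\frac1\xi\sum_{x\neq y}L(x,y)^2,
\]
which is $o_k(1)\,kn$ by Lemma~\ref{l:loads}. Divide the remaining weights by $1+\gamma$. For large $k$, we obtain a fractional matching of total weight at least $(1-2\gamma)kn/q$ in which each pair of elements has weight at most $\xi$.

To limit the use of each label, create $M=\lceil2n/K\rceil$ new elements, called \emph{slots}, for each type $(i,j)$. Replace each block by $M$ copies of equal weight, one containing each slot of its type. Every slot then carries weight at most $1$. Every pair involving a slot carries weight at most $1/M$, which is less than $\xi$ for large $n$. Theorem~\ref{t:kahn} now yields at least $(1-3\gamma)kn/q$ blocks that share no elements, with at most $M$ of each type.

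Color the edges of each chosen block with the color of that block. Two chosen blocks of color $i$ can meet only at $i$-seeds, and then they have the same label. Every monochromatic component therefore consists of blocks of a single type. It has at most $pM\leq k^{-\lambda}n$ edges when $k$ and $n$ are large.

By~\eqref{eq:degrees}, the uncolored graph $H$ has at most $4\gamma bkn=2\gamma cn$ edges. Put $\tau=10\sqrt\gamma\,c$. For large $k$ we have $x(c,\tau)=(2\sqrt\gamma)^{\tau/(\tau-1)}\geq\sqrt\gamma$. By Lemma~\ref{l:sparse}, every set $S$ with $|S|\leq\sqrt\gamma\,n$ spans at most $\tau|S|$ edges. Every larger set spans at most $2\gamma cn\leq\tau|S|$ edges of $H$. Hence $H$ is $\lceil\tau\rceil$-orientable, and it splits into $\lceil\tau\rceil\leq\zeta k$ pseudoforests. We give each of them a new color.
\end{proof}

\section{Application: the $r$-planar crossing number}\label{s:crossing}

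We now prove Theorem~\ref{t:crossing}. Pseudoforests are planar, and a graph with $e$ edges can be drawn with at most $\binom e2$ crossings. Drawing the monochromatic components separately shows that
\begin{equation}\label{eq:crupper}
\crs_r(G)\leq s\,|E(G)|\qquad\text{if $G$ has an $s$-tame $r$-coloring.}
\end{equation}

For the lower bounds we use an inequality of Pach, Shahrokhi and Szegedy~\cite{pss}. It states that a graph $H$ with at least two vertices can be split into two parts, each with at least a third of the vertices, by deleting at most $10\sqrt{\crs(H)}+2\sqrt{\sum_vd_H(v)^2}$ edges. We apply it recursively, as in~\cite{pst}.

\begin{lemma}\label{l:crlower}
Let $G$ be an $(x,b)$-sparse graph on $n\geq1/x$ vertices. For every $S\subset V$,
\[
\crs_r(G)\geq\frac{x\,\big(e(S)-br|S|\big)_+^2}{3600\,r}-\sum_vd(v)^2 .
\]
\end{lemma}

\begin{proof}
Let $H$ be a subgraph of $G$ with vertex set $S$, and put $\Phi(H)=\crs(H)+\sum_vd_H(v)^2$. Split $H$ recursively until every piece has at most $xn$ vertices. Splitting a piece $P$ costs at most $11\sqrt{\Phi(P)}$ edges.

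For each $j\geq0$, the pieces whose size lies in $\big((3/2)^jxn,(3/2)^{j+1}xn\big]$ are vertex-disjoint. There are at most $(2/3)^j/x$ of them, and their values of $\Phi$ sum to at most $\Phi(H)$. By the Cauchy--Schwarz inequality, the total number of deleted edges is at most
\[
11\sum_{j\geq0}\sqrt{(2/3)^j\,\Phi(H)/x}\ \leq\ 60\sqrt{\Phi(H)/x}.
\]
By sparsity, at most $b|S|$ edges remain. Thus $\Phi(H)\geq x(|E(H)|-b|S|)_+^2/3600$. Sum this over the $r$ layers of a partition of $G$, restricted to $S$, and use the convexity of $t\mapsto t_+^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:crossing}]
The parameter $\crs_r$ is monotone under taking subgraphs. The upper bounds in (ii) and (iii) therefore follow from~\eqref{eq:crupper}, applied to the colorings in~\eqref{eq:tame1} and~\eqref{eq:tame2}. For (iii), this gives $\crs_r(G)\leq2bk^{1-\lambda}n^2$, where $1-\lambda=-1/(a-1)+\eta/2$.

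The lower bounds follow from Lemma~\ref{l:crlower} and~\eqref{eq:degrees}. With~\eqref{eq:dense1} they give $\crs_r(G)\geq e^{-C/\eps}n^2$, for a suitable $C$. With~\eqref{eq:dense2} they give $\crs_r(G)\geq c'\,r^{-1/(b'-1)}n^2$, where $c'>0$ does not depend on $r$ and $1/(b'-1)<1/(a-1)+\eta$.

It remains to prove (i). If $c<\psi_r$, then $G$ is w.h.p.\ a union of $r$ pseudoforests. If $c>\psi_r$, the lower bound follows from (ii) by monotonicity, and the upper bound from $\crs_r(G)\leq|E|^2$.
\end{proof}

\begin{remark}
For the random $d$-regular graph with $d$ fixed, $\crs_r$ is zero if $d\leq2r$ and is w.h.p.\ $\Theta(n^2)$ if $d\geq2r+1$. The first claim holds because every graph of maximum degree at most $2r$ is $r$-orientable.

For the second, take $1<b<d/(2r)$ and work in the configuration model, which is simple with probability bounded away from zero. A given set of $s\leq n/4$ vertices spans at least $t$ edges with probability at most $\binom{ds}{t}(2s/n)^t$. For a sufficiently small $x>0$, the graph thus fails to be $(x,b)$-sparse with probability at most
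\[
\sum_{1\leq s\leq xn}\Big[\frac{en}{s}\Big(\frac{2eds}{n}\Big)^b\Big]^s=o(1).
\]
Now apply Lemma~\ref{l:crlower} with $S=V$.
\end{remark}

\appendix

\section{Additional lemmas}

We record the two standard tools used in Section~\ref{s:many}. The first is a law of large numbers for marked subgraphs.

\begin{lemma}\label{l:counts}
Give the vertices of $G(n,c/n)$ i.i.d.\ marks from a fixed finite set. Let $F$ be a fixed connected graph, and impose a condition on the marks of its vertices that has probability $\pi$. Let $Y_n$ count the embeddings of $F$ that satisfy the condition. Then $Y_n/n$ converges in probability to $\pi c^{|E(F)|}$ if $F$ is a tree, and to $0$ otherwise.
\end{lemma}

\begin{proof}
We have $\mathbb E Y_n=(1+o(1))\,\pi\,c^{|E(F)|}n^{|V(F)|-|E(F)|}$, so $\mathbb EY_n/n$ has the stated limit. Vertex-disjoint potential embeddings occur independently. Two embeddings that meet have a connected union, so the expected number of such pairs is $O(n)$. The variance of $Y_n$ is therefore $O(n)$.
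\end{proof}

The second is the fractional form of the Frankl--R\"odl--Pippenger theorem. A \emph{fractional matching} of a hypergraph assigns nonnegative weights to its edges so that the edges containing any given vertex have total weight at most $1$.

\begin{theorem}[Kahn~\cite{ka}]\label{t:kahn}
For every integer $h\geq2$ and every $\gamma>0$ there is $\xi>0$ with the following property. Suppose that a hypergraph with edges of size at most $h$ has a fractional matching of total weight $\Omega$, in which the edges containing any two given distinct vertices have total weight at most $\xi$. Then it has a matching with at least $(1-\gamma)\Omega$ edges.
\end{theorem}

\end{document}
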